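# Small Ramsey graphs of large girth, without containers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hàn, Retter, Rödl and Schacht proved that some graph of girth $k$ on $k^{15k^3}R^{10k^2}$ vertices has a monochromatic $C_k$ in every $r$-colouring of its edges, where $R$ is the $r$-colour Ramsey number of $C_k$. Their proof rests on the hypergraph container theorem. We give a short proof from first principles, which also improves the bound to $k^{8k^2}R^{7k^2}$. The main observation is that the greedy algorithm for extending a $C_k$-free graph is unaffected by removing any one edge outside a small set. The same argument gives their theorems on arithmetic progressions and cliques.

## 1. Introduction

Write $H\to(F)_r$ if every $r$-colouring of the edges of $H$ contains a monochromatic copy of $F$. Let $R(F;r)$ be the least $m$ with $K_m\to(F)_r$.

### Previous results

Erdős asked whether there is a graph $H$ of girth $k$ with $H\to(C_k)_r$. Rödl and Ruciński [13] showed that there is, and Reiher and Rödl [12] later proved a far-reaching qualitative generalisation. Hàn, Retter, Rödl and Schacht [7, Theorem 1.1] showed that for $k\ge4$ and $r\ge2$ one can take

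$$|V(H)|=k^{15k^3}R^{10k^2},\qquad R=R(C_k;r).$$

I know of no better general bound in the literature.

Their proof follows Nenadov and Steger [11] and Rödl, Ruciński and Schacht [14]. It combines the hypergraph container theorem [1, 15], a supersaturation lemma, a weighted sum over fingerprints, and the FKG inequality.

The container theorem now has sharper versions and shorter proofs [2, 3, 4, 10], and there are related arguments based on sampling [8, 9]. The simplest previous route I know is to follow [7] with the hard-core container lemma of Campos and Samotij [4, Theorem B]. This requires the proof of that lemma, Janson's inequality, and the rest of the argument of [7].

### What is new

**Theorem 1.** *Let $k\ge3$, $r\ge2$ and $R=R(C_k;r)$. There is a graph $H$ of girth $k$ with $H\to(C_k)_r$ and*

$$|V(H)|=\bigl(2^{10}k^3r^2R^5\bigr)^{(k-1)^2}.$$

Since $K_r$ is a union of fewer than $r$ stars, we have $r<R$. For $k\ge4$ we also have $2^{10}\le k^5$, so

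$$|V(H)|\le k^{8k^2}R^{7k^2}\le k^{15k^3}R^{10k^2}.$$

Adding isolated vertices gives the theorem of [7] exactly as stated.

The contribution is the proof, which occupies Sections 2 and 3. It uses no container theorem, supersaturation lemma, Janson inequality or correlation inequality. The only results it quotes are the Cauchy–Schwarz and Jensen inequalities. The container machinery is replaced by a single observation about the greedy algorithm, inequality (2) below. The improved bound is a by-product; one of the form $(kR)^{O(k^2)}$ can presumably also be extracted from [2] or [4].

Section 4, which is not needed for Theorem 1, deduces the two companion theorems of [7].

Several ideas are borrowed:

- A union bound over the colourings of a small part of a random graph appears in [13].
- Random subsamples serve as fingerprints in [8].
- Testing an independent set against a sparse random set comes from [4], where it is done with the hard-core model.
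- The leave-one-out computation in Step 3 is that of the Gärtner–Welzl sampling lemma [6].
- The deletion of short cycles is Erdős's [5].

## 2. Two lemmas

Fix $r\ge 2$ and a $k$-uniform hypergraph on a set $V$ of size $N$. Call a subset of $V$ *free* if it contains no hyperedge. Let $V_p$ be the random subset containing each element independently with probability $p$. We write $I+v$ for $I\cup\{v\}$ and $I-v$ for $I\setminus\{v\}$.

For a colouring $c:V\to[r]$ and a set $A\subseteq V$, let $\tau_c(A)$ be the least number of elements that must be deleted from $A$ so that it contains no monochromatic hyperedge. Put

$$\tau(A)=\min_c\tau_c(A).$$

The first lemma says that if every colouring fixed in advance does badly on a random set, then on a somewhat larger random set even the best colouring does badly.

**Lemma 2.** *Let $q,\delta\in(0,1]$, and suppose that $p=256kr^2\delta^{-2}q\le1$. If*

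$$\mathbb E\,\tau_c(V_q)\ge\delta qN\quad\text{for every }c:V\to[r],$$

*then $\mathbb E\,\tau(V_p)\ge\delta pN/8$.*

**Proof.** Fix a linear order on $V$. Given a free set $I$ and a set $Y\subseteq V$, run the greedy algorithm as follows. Start from $I$ and go through the elements of $Y$ in order. *Accept* an element, adding it to the current set, if the result is free. Otherwise *reject* it. Call the final free set $I^Y$, and define

$$b(I,v)=\mathbb P\bigl(I^Y+v\text{ is not free}\bigr),\qquad\text{where }Y=V_q.$$

Thus $b(I,v)\in[0,1]$ is the probability that $v$ ends up blocked. It is $0$ when $v\in I$.

**Step 1. Many elements are blocked in every colour.** We claim that any free sets $I_1,\dots,I_r$ satisfy

$$\sum_{v\in V}\min_i b(I_i,v)\ge\delta N.\tag{1}$$

Let $c(v)$ be an index attaining the minimum. This colouring does not depend on $Y$. Delete from $Y=V_q$ each element $v$ that is rejected in the run from $I_{c(v)}$. The remaining elements of colour $i$ lie in the free set $I_i^Y$, so at least $\tau_c(Y)$ elements were deleted.

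The set built before the turn of $v$ is independent of the event $v\in Y$, and it is contained in the final set. Hence $v$ is deleted with probability at most $q\,b(I_{c(v)},v)$. Therefore

$$\delta qN\le\mathbb E\,\tau_c(Y)\le q\sum_{v\in V} b(I_{c(v)},v),$$

which is (1).

**Step 2. A free set rarely blocks its own elements.** We claim that every free set $I$, however large, satisfies

$$\sum_{v\in I}b(I-v,v)\le kqN.\tag{2}$$

Fix $Y$ and run the algorithm from $I$. At each rejection, mark the elements of one hyperedge that caused it. At most $k|Y|$ elements are marked.

If $v\in I$ is unmarked, then by induction the run from $I-v$ makes the same decisions as the run from $I$. Indeed, an accepted element is still accepted, because subsets of free sets are free. A rejected element is still rejected, because its marked hyperedge avoids $v$. Hence $(I-v)^Y+v=I^Y$, which is free.

So at most $k|Y|$ elements $v\in I$ have $(I-v)^Y+v$ not free. Taking expectations over $Y=V_q$ gives (2).

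**Step 3. Sampling an optimal colouring.** Put $\theta=\delta/(16r)$, so that $kq=\theta^2p$. Let $G=V_p$. By a rule depending only on $G$, choose disjoint free sets $I_1,\dots,I_r\subseteq G$ covering all but $\tau(G)$ elements of $G$. Then form $S\subseteq G$ by keeping each element independently with probability $\theta$. Put

$$S_i=S\cap I_i,\qquad Z=\sum_{v\in G}\min_i b(S_i,v).$$

We estimate $\mathbb EZ$ in two ways.

*First condition on $G$.* For $v\in I_i$ we have $b(S_i,v)\le b(S_i-v,v)$. The event $v\in S_i$ has probability $\theta$ and is independent of $S_i-v$. So (2) gives

$$\theta\,\mathbb E\Bigl[\sum_{v\in I_i}b(S_i,v)\Bigm|G\Bigr]\le\mathbb E\Bigl[\sum_{v\in S_i}b(S_i-v,v)\Bigm|G\Bigr]\le kqN=\theta^2pN.$$

Each of the $\tau(G)$ uncovered elements contributes at most $1$ to $Z$. Hence

$$\mathbb EZ\le\mathbb E\,\tau(G)+r\theta pN.\tag{3}$$

*Now condition on $S$ instead.* The events $v\in G$ are still independent. Each has probability $1$ or $(1-\theta)p/(1-\theta p)$, and so at least $p/2$.

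For each tuple $\sigma=(T_1,\dots,T_r)$ of disjoint free subsets of $S$, put

$$\beta_\sigma(v)=\min_i b(T_i,v),\qquad Z_\sigma=\sum_{v\in G}\beta_\sigma(v).$$

Since $1-e^{-t}\ge t/2$ on $[0,1]$, inequality (1) gives

$$\mathbb E\bigl[e^{-Z_\sigma}\bigm|S\bigr]\le\prod_{v\in V}\Bigl(1-\frac p4\,\beta_\sigma(v)\Bigr)\le e^{-\delta pN/4}.$$

There are at most $(r+1)^{|S|}\le e^{r|S|}$ such tuples, and $Z$ always equals one of the $Z_\sigma$. By Jensen's inequality,

$$e^{-\mathbb E[Z\mid S]}\le\mathbb E\bigl[e^{-Z}\bigm|S\bigr]\le\sum_\sigma\mathbb E\bigl[e^{-Z_\sigma}\bigm|S\bigr]\le e^{r|S|-\delta pN/4}.$$

Take logarithms and average over $S$. As $\mathbb E|S|=\theta pN$, we get

$$\mathbb EZ\ge\delta pN/4-r\theta pN.\tag{4}$$

By (3) and (4), $\mathbb E\,\tau(G)\ge(\delta/4-2r\theta)pN=\delta pN/8$. ∎

The hypothesis of Lemma 2 concerns one colouring at a time, so it can be checked by a standard second-moment estimate.

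**Lemma 3.** *Fix a colouring $c$ and $q\in(0,1]$. Let $F,F'$ be independent samples from any distribution on the monochromatic hyperedges, and let $J=|F\cap F'|$. Then*

$$\mathbb E\,\tau_c(V_q)\ge\frac1{\mathbb E[Jq^{-J}]}.$$

**Proof.** Let $Y=V_q$ be independent of $F,F'$. Let $T\subseteq Y$ be a set of size $\tau_c(Y)$ meeting every monochromatic hyperedge inside $Y$. Put $w(v)=\mathbb P(v\in F\subseteq Y\mid Y)$. Then

$$\mathbb P(F\subseteq Y\mid Y)\le\sum_{v\in T}w(v).$$

The left side has expectation $q^k$. By Cauchy–Schwarz,

$$q^{2k}\le\mathbb E|T|\cdot\mathbb E\sum_{v\in V}w(v)^2=\mathbb E|T|\cdot\mathbb E\bigl[J\,\mathbf 1_{F\cup F'\subseteq Y}\bigr]=\mathbb E|T|\cdot\mathbb E\bigl[Jq^{2k-J}\bigr].$$

Divide by $q^{2k}$. ∎

## 3. Proof of Theorem 1

Set

$$D=2^{10}k^3r^2R^5,\qquad x=D^{k-1},\qquad n=x^{k-1},\qquad\rho=R/n,\qquad q=\rho x.$$

Let $V=E(K_n)$, so that $N=\binom n2$. The hyperedges are the edge sets of the $k$-cycles.

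**A fixed colouring.** Fix $c:V\to[r]$. Choose a uniformly random set of $R$ vertices, and let $F$ be a monochromatic $k$-cycle inside it. One exists by the definition of $R$. Any $m$ given vertices all lie on $F$ with probability at most $\rho^m$.

Let $F'$ be an independent copy of $F$, and let $J$ be the number of edges they share. For $1\le j<k$, any $j$ edges of $F'$ span at least $j+1$ vertices. Hence $\mathbb P(J=j)\le\binom kj\rho^{j+1}$ for these $j$, and $\mathbb P(J=k)\le\rho^k$. Using $x\ge k$ and $1/n\le\rho$, we obtain

$$\mathbb E[Jq^{-J}]\le\rho\sum_{j=1}^kj\binom kjx^{-j}+kx^{-k}=\frac{k\rho}x\Bigl(1+\frac1x\Bigr)^{k-1}+\frac k{nx}\le\frac{4k\rho}x=\frac{4kR^2}{qn^2}.$$

By Lemma 3, $\mathbb E\,\tau_c(V_q)\ge\delta qN$ with $\delta=1/(2kR^2)$.

**All colourings.** Lemma 2 now applies with $p=256kr^2\delta^{-2}q=Dx/n\le1$. So the random graph $G=G(n,p)$ satisfies

$$\mathbb E\,\tau(G)\ge\frac{\delta pN}8=\frac D{32kR^2}\,x(n-1)>xn.$$

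**Short cycles.** The expected number of cycles of length less than $k$ in $G$ is at most

$$\sum_{j=3}^{k-1}\frac{(pn)^j}{2j}\le(pn)^{k-1}=(Dx)^{k-1}=xn.$$

Hence some $G$ has fewer than $\tau(G)$ such cycles. Delete one edge from each, and call the result $H$. Fewer than $\tau(G)$ edges were deleted, so $H\to(C_k)_r$. In particular $H$ contains $C_k$, so its girth is exactly $k$. It has $n=D^{(k-1)^2}$ vertices. ∎

## 4. Progressions and cliques

As in [7], an $h$-uniform hypergraph has *girth at least $g$* if any $j$ hyperedges with $2\le j<g$ span more than $(h-1)j$ elements.

**Theorem 4.** *Let $k,g\ge3$ and $r\ge2$.*

*(a) Let $W$ be the van der Waerden number for $k$-term progressions and $r$ colours. There is a set of at most $k^{26k(k+g)}W^{10k(k+g)}$ positive integers whose $k$-term progressions form a hypergraph of girth at least $g$ and chromatic number greater than $r$.*

*(b) Let $R=R(K_k;r)$. There is a graph $H$ on at most $k^{15gk^3}R^{18gk^2}$ vertices such that $H\to(K_k)_r$ and the edge sets of its copies of $K_k$ form a hypergraph of girth at least $g$.*

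This implies Theorems 1.3 and 1.4 of [7], where the bounds are $k^{40k^2(k+g)}W^{12k(k+g)}$ and $k^{40gk^4}R^{40gk^2}$.

**Proof.** A *2-cycle* is a pair of hyperedges sharing at least two elements. For $j\ge3$, a *$j$-cycle* is a cyclic sequence of $j$ hyperedges in which consecutive ones share exactly one element, these $j$ elements are distinct, and all other pairs are disjoint. In an $h$-uniform hypergraph such a cycle has $(h-1)j$ elements.

If $j$ hyperedges span at most $(h-1)j$ elements, their incidence graph is not a forest. A shortest cycle in that graph gives a $j'$-cycle with $j'\le j$. So, deleting one element from each cycle as in Section 3, it suffices to show that the expected number of cycles of length less than $g$ in $V_p$ is smaller than $\mathbb E\,\tau(V_p)$.

**(a)** Let $V=[n]$, where

$$D=2304k^4r^2W^3,\qquad x=(kD)^{2(k+g)},\qquad n=x^{k-1},\qquad q=kW/x.$$

Fix a colouring. Choose $a\in[n/2]$ and $d\in[n/(2W)]$ uniformly and independently. Let $F$ be a monochromatic $k$-term progression inside $\{a,a+d,\dots,a+(W-1)d\}$.

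A given integer lies in $F$ with probability at most $2W/n$. Two given integers both do so with probability at most $\binom W2\cdot4W/n^2\le2W^3/n^2$. Since $nq^{k-1}\ge(kW)^2$,

$$\mathbb E[Jq^{-J}]\le\frac{2kW}{nq}+\frac{k^3W^3}{n^2q^k}\le\frac{3kW}{nq}.$$

Apply Lemmas 3 and 2 with $\delta=1/(3kW)$ and $p=D/x$. They give $\mathbb E\,\tau(V_p)\ge\delta pn/8>2x^{k-2}$.

Two integers lie in at most $k^2$ progressions of length $k$. So the expected number of 2-cycles is at most

$$n^2k^4p^{k+1}=k^4D^{k+1}x^{k-3}\le x^{k-2}.$$

For cycles of lengths $3,\dots,g-1$, choose the shared elements first. Their expected number is at most

$$\sum_{j=3}^{g-1}\bigl(nk^2p^{k-1}\bigr)^j\le\bigl(k^2D^{k-1}\bigr)^g\le x^{k-2}.$$

This gives the required subset of $[n]$. Finally, $r\le W$ and $2304\le k^8$ give $kD\le k^{13}W^5$, so $n\le k^{26k(k+g)}W^{10k(k+g)}$.

**(b)** The uniformity is now $h=\binom k2$. Let $V=E(K_n)$, where

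$$\delta=\frac2{h2^kR^2},\qquad D=256hr^2\delta^{-2},\qquad x=D^{2kg},\qquad n=Rx^{k+1},\qquad q=x^{-2}.$$

Put $\rho=R/n$. For $2\le m\le k$,

$$\rho^{-(m-2)}q^{\binom m2-1}=x^{(m-2)(k-m)}\ge1.\tag{5}$$

Fix a colouring, and let $F$ be a monochromatic $K_k$ inside a uniformly random set of $R$ vertices. Two independent copies of $F$ share exactly $m$ vertices with probability at most $\binom km\rho^m$, and then $J=\binom m2$. By (5),

$$\mathbb E[Jq^{-J}]\le h2^k\rho^2/q\le\frac1{\delta qN}.$$

Apply Lemmas 3 and 2 with $p=Dq$. They give $\mathbb E\,\tau(V_p)\ge\delta pN/8>2qn^2$.

To count cycles, put

$$A=hn^{k-2}p^{h-1}=hR^{k-2}D^{h-1}\le D^{h+k-2}.$$

A 2-cycle consists of two cliques sharing $m$ vertices, where $3\le m\le k-1$. This requires $k\ge4$. By (5), the expected number of 2-cycles is then at most

$$\sum_{m=3}^{k-1}n^{2k-m}p^{2h-\binom m2}\le\frac{kA^2\,pn^2}{x^{k-3}}\le qn^2,$$

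because $kDA^2\le D^{k(k+1)}\le D^{6k(k-3)}\le x^{k-3}$.

In a $j$-cycle with $j\ge3$, there are at most $n^k$ choices for the first clique and at most $hn^{k-2}$ for each of the next $j-2$. The last clique contains two distinct edges of its neighbours, so there are at most $h^2n^{k-3}$ choices for it. The expected number of $j$-cycles is therefore at most $nA^j$. Summing over $3\le j<g$ gives at most

$$nA^g\le nD^{k(k-1)g}\le nx^{k-1}\le qn^2.$$

This gives the required graph on $n$ vertices. Finally, $D=64h^34^kr^2R^4\le k^{5k}R^6$, so $n\le D^{3gk^2}\le k^{15gk^3}R^{18gk^2}$. ∎

## References

1. J. Balogh, R. Morris and W. Samotij, *Independent sets in hypergraphs*, J. Amer. Math. Soc. 28 (2015), 669–709.
2. J. Balogh and W. Samotij, *An efficient container lemma*, arXiv:1910.09208.
3. M. Campos and X. Cheng, *Containers meets Park–Pham*, arXiv:2612.07914.
4. M. Campos and W. Samotij, *Towards an optimal hypergraph container lemma*, Combinatorica 46 (2026); arXiv:2408.06617.
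5. P. Erdős, *Graph theory and probability*, Canad. J. Math. 11 (1959), 34–38.
6. B. Gärtner and E. Welzl, *A simple sampling lemma: analysis and applications in geometric optimization*, Discrete Comput. Geom. 25 (2001), 569–590.
7. H. Hàn, T. Retter, V. Rödl and M. Schacht, *Ramsey-type numbers involving graphs and hypergraphs with large girth*, arXiv:1604.05066v1.
8. R. Nenadov, *Probabilistic hypergraph containers*, arXiv:2111.06363.
9. R. Nenadov, *Simplified dense model theorem for random discrete structures*, arXiv:2610.39176.
10. R. Nenadov and H. T. Pham, *Short proof of the hypergraph container theorem*, arXiv:2408.08514.
11. R. Nenadov and A. Steger, *A short proof of the random Ramsey theorem*, Combin. Probab. Comput. 25 (2016), 130–144.
12. C. Reiher and V. Rödl, *The girth Ramsey theorem*, arXiv:2308.15589.
13. V. Rödl and A. Ruciński, *Threshold functions for Ramsey properties*, J. Amer. Math. Soc. 8 (1995), 917–942.
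14. V. Rödl, A. Ruciński and M. Schacht, *An exponential-type upper bound for Folkman numbers*, arXiv:1603.00521.
15. D. Saxton and A. Thomason, *Hypergraph containers*, Invent. Math. 201 (2015), 925–992.
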